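# Rényi entropies on deformed spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dowker's quadrature for the scalar effective action on an odd-dimensional lune is extended to lunes cut from a squashed sphere. The formula is exact in the squashing and the mass, and allows $(d+1)/2$ independent cone angles. The Rényi and entanglement entropies follow.

Dowker conjectured that the effective action on a manifold with a simple conical singularity is extremal at the smooth angle. I show that this is false. A squashing $\epsilon$ moves the extremum to the angle $2\pi\big(1+\frac12(d-1)\epsilon+O(\epsilon^2)\big)$. In fact, in every dimension $d\ge3$, stationarity at the smooth angle fails for a dense set of rotationally symmetric metrics, static ones included.

The cubic term of the conformal action on the smooth squashed sphere is also found in closed form for all odd $d$.

## 1. Introduction

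The conical method obtains entropies from the effective action, $W(q)=-\frac12\zeta'(0,q)$, on a manifold with angle $2\pi/q$ about a co-dimension 2 submanifold, $\Sigma$, [1]. The Rényi and entanglement entropies are

$$
S_n=\frac{nW(1)-W(1/n)}{1-n},\qquad S_1=-W(1)-\partial_qW(1).\tag{1}
$$

For free scalars on round spheres these were found by Casini and Huerta, [2], and Klebanov *et al*, [3]. Dowker, [4], reduced $W(q)$ to a quadrature in all odd dimensions. For the conformal field it gives $\partial_qW(1)=0$, so that $S_1=-W(1)$. He conjectured that this extremum is a general property of conical manifolds and, in particular, that it stays at $q=1$ when the lune is deformed.

On smooth squashed spaces, three-dimensional determinants were computed in [5,6]. The small-squashing expansion is studied in [7,8,9], where the quadratic term is given for all odd $d$ and the free scalar cubic term for $d=3,5$. Kolganov, [10], treats arbitrary smooth deformations to second order. With a cone present, Lewkowycz and Perlmutter, [11], have developed a perturbation theory for $S_n$. The slope $\partial_qW$ is essentially a thermal energy, as in off-shell black hole thermodynamics, [12], which gives some reason to doubt the conjecture, but I know of no treatment that decides it.

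Here I treat the cone and the squashing together, exactly. The main formula is (9). Sections 4 and 5 extract the entropies and an explicit counterexample in each odd dimension. Section 6 shows that the failure is generic.

## 2. The geometry

Until section 6, $d=2a+1\ge3$ is odd. On the unit sphere in $\mathbb C^{a+1}$, with coordinates $r_je^{i\phi_j}$, take

$$
ds^2=\sum_{j=0}^a\big(dr_j^2+r_j^2d\phi_j^2\big)+\epsilon\Big(\sum_{j=0}^a r_j^2\,d\phi_j\Big)^2,\qquad\epsilon>-1,
$$

and give $\phi_j$ any period $2\pi/q_j$. (The round three-sphere with two such angles appears in [13].) I call the case $q_0=q$, $q_1=\dots=q_a=1$ the *squashed lune*. Its singular set, $r_0=0$, has cone angle $2\pi/q$ for every $\epsilon$. It is totally geodesic, being fixed by a rotation, so the deformation is of the kind envisaged in [4].

Put $c^2=\epsilon/(1+\epsilon)$, so that either $0\le c<1$ or $c$ is imaginary. Squashing multiplies the volume element by a constant and subtracts $c^2v\otimes v$ from the inverse metric, where $v=\sum_j\partial_{\phi_j}$. Hence $\nabla^2=\nabla_0^2-c^2v^2$. The scalar curvature is $R=(d-1)(d-\epsilon)$. The propagation operator is the Friedrichs extension of

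$$
P=-\nabla^2+\xi R+\mu^2,\qquad \xi=\frac{d-2}{4(d-1)},
$$

with no delta function in $R$, as in [4].

To find the spectrum, fix integers $m_j$ and multiply $\prod_jr_j^{q_j|m_j|}e^{iq_jm_j\phi_j}$ by a homogeneous polynomial of degree $p$ in the $r_j^2$. The flat ambient Laplacian lowers $p$ by one. So, modulo lower degrees, $-\nabla_0^2$ acts as $N^2-a^2$, while $v$ acts as $iJ$, where

$$
N=a+2p+\sum_jq_j|m_j|,\qquad J=\sum_jq_jm_j .
$$

Each $p$ supplies $\binom{p+a-1}{a-1}$ new eigenfunctions. They are bounded and of finite energy, and they are complete by polynomial approximation on the simplex $\sum r_j^2=1$. The eigenvalues of $P$ are therefore

$$
\lambda=N^2-c^2J^2-\alpha^2,\qquad \alpha^2=\frac14+b\epsilon-\mu^2,\qquad b\equiv\frac{d-2}4 .\tag{2}
$$

I assume $P>0$, that is $\alpha^2<a^2$. For the conformal field this means $-1<\epsilon<d$.

The degeneracies are encoded in

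$$
Z(\tau,\theta)\equiv\sum e^{-N\tau+J\theta}
=\frac1{(2\sinh\tau)^a}\prod_{j=0}^a\frac12\Big[\coth\frac{q_j(\tau+\theta)}2+\coth\frac{q_j(\tau-\theta)}2\Big],\tag{3}
$$

which is even in $\theta$ and odd in $\tau$. For the squashed lune,

$$
Z(\tau,\theta)=\frac{\coth\frac12q(\tau+\theta)+\coth\frac12q(\tau-\theta)}{2\,(2\cosh\tau-2\cosh\theta)^a}.\tag{4}
$$

## 3. Odd dimensions. The quadrature

The eigenvalues (2) contain two squares, so the one-variable Bessel transform used in [4] does not sum them. I replace it by the two-dimensional Riesz kernel, [14]. With $N_\pm=N\pm cJ$,

$$
\lambda^{-s}=\frac1{\Gamma(s)}\int_0^\infty\!\!\int_0^\infty dx\,dy\,(xy)^{s-1}e^{-N_-x-N_+y}\,j_s(\alpha^2xy),
\qquad j_s(z)=\sum_{l\ge0}\frac{z^l}{l!\,\Gamma(s+l)} .
$$

For small $\alpha$ this is the binomial series of $(N_+N_--\alpha^2)^{-s}$. It extends to $|{\rm Re}\,\alpha|<a$ because ${\rm Re}\,N_\pm\ge a$, while $j_s(z)=z^{(1-s)/2}I_{s-1}(2\sqrt z)$ grows at most as a power times $e^{2|{\rm Re}\sqrt z|}$.

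Set $x,y=\frac12\tau(1\pm u)$ and sum over the modes. For ${\rm Re}\,s>d/2$ everything converges absolutely, and

$$
\zeta(s)=\frac1{\Gamma(s)}\int_0^\infty d\tau\,\Big(\frac\tau2\Big)^{2s-1}\Phi(s,\tau),\qquad
\Phi=\int_{-1}^1du\,(1-u^2)^{s-1}j_s(z)\,Z(\tau,cu\tau),\tag{5}
$$

where now $z=\alpha^2\tau^2(1-u^2)/4$. Both integrals have to be continued to $s=0$.

For the inner one, subtract the common endpoint value,

$$
\Phi(s,\tau)=\frac{\sqrt\pi\,Z(\tau,c\tau)}{\Gamma(s+\frac12)}
+\int_{-1}^1du\,(1-u^2)^{s-1}\Big[j_s(z)Z(\tau,cu\tau)-\frac{Z(\tau,c\tau)}{\Gamma(s)}\Big].\tag{6}
$$

The bracket vanishes at $u=\pm1$, so (6) is holomorphic for ${\rm Re}\,s>-1$.

For the outer one, I use the contour device of Candelas and Weinberg, [15]. By (3), the poles of $Z(\tau,cu\tau)$ lie among $\tau=i\pi l$ and $\tau=2\pi il/\big(q_j(1\pm cu)\big)$, $l\in\mathbb Z$. Choose

$$
0<\Delta<\pi\,\frac{\min(1,1+\epsilon)}{\max(1,q_0,\dots,q_a)}.\tag{7}
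$$

Then, in the strip $|{\rm Im}\,\tau|\le\Delta$, $\Phi$ is odd in $\tau$ and its only singularity is a pole at the origin of order at most $d$. It decays as a power times $\exp\big(-(a-|{\rm Re}\,\alpha|)\,|{\rm Re}\,\tau|\big)$.

Let $C$ be the line ${\rm Im}\,\tau=\Delta$, run from left to right. For large ${\rm Re}\,s$ it can be lowered onto the real axis, where the negative half gives $e^{2\pi is}$ times the positive half. Thus

$$
\zeta(s)=\frac1{\Gamma(s)\,(1+e^{2\pi is})}\int_Cd\tau\,\Big(\frac\tau2\Big)^{2s-1}\Phi(s,\tau),\tag{8}
$$

which is the required continuation. It gives $\zeta(0)=0$ and $\zeta'(0)=\int_C\Phi(0,\tau)\,d\tau/\tau$. Putting $j_0(z)=\sqrt z\,I_1(2\sqrt z)$ and $u=\sin\vartheta$ in (6), I obtain

$$
\boxed{\;W=-\frac12\int_Cd\tau\left[\frac{Z(\tau,c\tau)}\tau+\alpha\int_0^{\pi/2}d\vartheta\;I_1(\alpha\tau\cos\vartheta)\,Z(\tau,c\tau\sin\vartheta)\right].}\tag{9}
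$$

This holds for all odd $d\ge3$, all $q_j>0$, all $\epsilon>-1$ and every mass with $P>0$. The integrand is even in $c$ and in $\alpha$, and small complex changes of the parameters preserve the decay and keep the poles off $C$. So $W$ is real analytic in $(q_j,\epsilon,\mu^2)$, and one can differentiate under the integral signs in (8) and (9).

At $\epsilon=0$, the identity $\int_0^{\pi/2}I_1(x\cos\vartheta)\,d\vartheta=(\cosh x-1)/x$ reduces (9), for one cone, to

$$
W=-\frac1{2^d}\int_C\frac{d\tau}\tau\,\frac{\coth(q\tau/2)\cosh\alpha\tau}{\sinh^{d-1}(\tau/2)},\tag{10}
$$

which is the quadrature of [4]. A single elementary integral also remains when $\alpha=0$. This covers the operator chosen in [5], and the conformal field at $\epsilon=-1/(d-2)$ for $d\ge5$.

For expansions there is a more compact form. Replace $Z$ in $\Phi(0,\tau)$ by $\theta^{2l}/(2l)!$ and expand $I_1$. The resulting beta integral shows that the coefficient of $\alpha^{2k}c^{2l}$ is $\binom{k+l}k\tau^{2k+2l}/(2k+2l)!$. Therefore, order by order in $c^2$,

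$$
W=-\frac12\int_C\frac{d\tau}\tau\,\cosh\Big(\tau\sqrt{\alpha^2+c^2\partial_\theta^2}\Big)\,Z(\tau,\theta)\Big|_{\theta=0}.\tag{11}
$$

Every Taylor coefficient in $\epsilon$ is thus a single elementary quadrature.

## 4. Rényi entropies. Position of the extremum

Equations (1), (4) and (9) give $S_n$ at any squashing. I now take the conformal field, $\mu=0$, and write $W(q,\epsilon)$.

Put $y=\tau/2$ and $F(y)=\coth qy$. All $y$ integrals run along $C/2$. From (10),

$$
W(q,0)=-\frac1{2^d}\int\frac{dy}y\,F\,\frac{\cosh y}{\sinh^{d-1}y}.\tag{12}
$$

In (11), $\alpha^2+c^2\partial_\theta^2=\frac14+\epsilon(b+\partial_\theta^2)+O(\epsilon^2)$, so that

$$
\partial_\epsilon W(q,0)=-\frac1{2^{d-1}}\int\frac{dy}{\sinh^{d-2}y}\Big[bF+\frac{aF}{2\sinh^2y}+\frac{F''}4\Big].
$$

After two partial integrations of the last term, $F$ is multiplied in the integrand by

$$
\frac a2\Big[\frac{d-2}{\sinh^{d-2}y}+\frac{d-1}{\sinh^dy}\Big]=-\frac a2\,\frac d{dy}\,\frac{\cosh y}{\sinh^{d-1}y}.
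$$

Integrate by parts once more, use $yF'=q\,\partial_qF$ and compare with (12). The result is

$$
\partial_\epsilon W(q,0)=a\,q\,\partial_qW(q,0)\qquad\text{for all }q>0.\tag{13}
$$

To first order, squashing is the same as the change $q\to q(1+a\epsilon)$.

The round derivatives at $q=1$ are known, [4,16], and follow quickly from (12). The first is the integral of a total derivative and vanishes. For the second, move the contour to ${\rm Im}\,y=\pi/2$, which gives

$$
\kappa_d\equiv\partial_q^2W(1,0)=-\frac1{2^{d-1}}\int dy\,\frac{y\cosh^2y}{\sinh^{d+2}y}
=(-1)^{a+1}\frac\pi{2^d}\,B\Big(\frac32,\frac d2\Big)\ne0.\tag{14}
$$

Differentiating (13) with respect to $q$ now yields

$$
\boxed{\;\partial_qW(1,\epsilon)=a\,\kappa_d\,\epsilon+O(\epsilon^2).}\tag{15}
$$

For $d=3,5,7$ the coefficients are $\pi^2/64$, $-\pi^2/256$ and $15\pi^2/16384$.

This disproves the conjecture in every odd dimension, with metrics arbitrarily close to the round one. The conclusion is not confined to small squashing. The slope is analytic on $-1<\epsilon<d$ and not identically zero, so it can vanish there only at isolated points.

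By (14) and the implicit function theorem, the extremum does survive a small squashing, as argued in [4]. However, it moves to

$$
q_*=1-\frac{d-1}2\,\epsilon+O(\epsilon^2).
$$

In terms of the entropies, (13) reads

$$
\partial_\epsilon S_n\big|_{\epsilon=0}=\frac{d-1}2\,\frac n{n-1}\,\big[S_1-S_n-(n-1)\partial_nS_n\big]_{\epsilon=0}.
$$

The dependence on $n$ is the one found for first-order perturbations, by a stress tensor argument, in [11]. The present calculation fixes the coefficient for squashing. At $n=1$ it gives $\partial_\epsilon S_1=-a\kappa_d$, although the smooth action $W(1,\epsilon)$ has no linear term.

## 5. Massive fields. Entanglement entropy

The relation $S_1=-W(1)$ has an exact replacement, valid for all $\epsilon$ and $\mu$.

With $x_\pm=e^{-\tau\pm\theta}$, (4) becomes

$$
Z=\frac{e^{-a\tau}}{(1-x_+)^a(1-x_-)^a}\Big[1+\sum_{m\ge1}\big(x_+^{qm}+x_-^{qm}\big)\Big].
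$$

At $q=1$, collect the modes contributing to $x_+^lx_-^{l'}$. They share $N=a+l+l'$ and $J=l-l'$, and hence $\lambda$. Put $\beta_l=\binom{l+a-1}{a-1}$. The binomial sums

$$
\sum_{m=0}^l\beta_{l-m}=\frac{l+a}a\,\beta_l,\qquad \sum_{m=0}^lm\,\beta_{l-m}=\frac{l(l+a)}{a(a+1)}\,\beta_l
$$

show that there are $\beta_l\beta_{l'}N/a$ such modes, and that their averages are

$$
\overline{|m_0|}=\frac{N^2+J^2-a^2}{2(a+1)N},\qquad\overline{m_0}=\frac J{a+1}.
$$

Since $\partial_q\lambda=2N|m_0|-2c^2Jm_0$, use of (2) gives

$$
(a+1)\,\overline{\partial_q\lambda}=N^2-a^2+(1-2c^2)J^2=\lambda-(1+\epsilon)\,\partial_\epsilon\lambda-\mu^2-(d+1)b .
$$

Multiply by $-s\lambda^{-s-1}$ and sum. At $q=1$,

$$
(a+1)\,\partial_q\zeta=-s\zeta-(1+\epsilon)\,\partial_\epsilon\zeta-\big(\mu^2+(d+1)b\big)\,\partial_{\mu^2}\zeta .
$$

This continues to $s=0$ by (8). Differentiating there, with $\zeta(0)=0$, I find

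$$
S_1=\Big[-1+\frac2{d+1}\Big((1+\epsilon)\,\partial_\epsilon+\mu^2\partial_{\mu^2}\Big)+\frac{d-2}2\,\partial_{\mu^2}\Big]W\Big|_{q=1}.\tag{16}
$$

The entanglement entropy is therefore determined by the action on the *smooth* squashed sphere.

As a check, at $\epsilon=0$ rotational symmetry makes the average of $J^2$ at fixed $N$ equal to $(N^2-a^2)/d$, whence $\partial_\epsilon W=\mu^2\partial_{\mu^2}W/d$. Then (16) becomes $S_1=-W+\frac2d\big(\mu^2+\frac14d(d-2)\big)\partial_{\mu^2}W$, the known round relation, *cf* [17].

## 6. General deformations

The squashed lune is not static, and its curvature at $\Sigma$ differs from the round one. One might hope to save the conjecture by restricting either feature. This section shows that neither restriction helps.

Let $\mathcal M$ be a closed manifold of any dimension $d\ge3$, with a circle action whose fixed set $\Sigma$ has co-dimension 2. Suppose that $\mathcal M\setminus\Sigma=S^1\times\mathcal B$, the angle $\phi$ being a polar angle on the discs normal to $\Sigma$. An invariant metric $g$ has components independent of $\phi$, and changing the period to $2\pi/q$ gives a conical manifold of the type considered in [18]. The constants $\xi$ and $\mu^2$ are now arbitrary, subject to $P>0$ on $\mathcal M$. I will prove the following.

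*Let $U$ be any non-empty invariant open set whose closure misses $\Sigma$. There is a smooth invariant symmetric tensor $h$, supported in $U$, such that $q=1$ is not a stationary point of $W(q;g+th)$ for any sufficiently small $t\ne0$. If $g$ is static, so is $g+th$.*

Only differences between metrics that agree near $\Sigma$ enter, so any subtraction localised on $\Sigma$ is immaterial. The method is to show that the slope at $q=1$ has a non-zero second variation.

**The first variation.** Let the metric vary inside $U$ with a parameter $t$. Conjugate $P$ by the square root of the volume ratio, so that the Hilbert space is fixed. Then $\dot P$ is a differential operator supported in $U$, and

$$
\partial_t\zeta(s)=-\frac1{\Gamma(s)}\int_0^\infty dT\,T^s\,{\rm Tr}\big(\dot P\,e^{-TP}\big).
$$

If two Laplace-type operators coincide on an open set, their heat kernels differ on compact subsets of it by $O(T^\infty)$ as $T\to0$, with all derivatives. This is the standard consequence of finite propagation speed, [19]. The corresponding local densities of $\partial_tW$ therefore differ by $\frac12\dot P_x(G-G')(x,x')|_{x'=x}$, where $G$ and $G'$ are the two Green functions.

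Apply this to the periods $2\pi/q$ and $2\pi$. The densities are independent of $\phi$, so

$$
\partial_t\big[qW(q)-W(1)\big]=\frac12\int_{\mathcal M}dV\,\dot P_x\,(G_q-G_1)(x,x')\Big|_{x'=x}.\tag{17}
$$

This is a point-split version of the first-order formula in [11]. The argument also shows that the change in $\zeta(s,q)$ is regular at $s=0$, since this is so on the smooth manifold.

**Smoothness in $q$.** Rescale the angle to have period $2\pi$. The quadratic form of $P$ becomes

$$
\int_{\mathcal M}dV\,\Big(\big|d\psi+(q-1)(\partial_\phi\psi)\,d\phi\big|^2+(\xi R+\mu^2)\psi^2\Big).
$$

The product $|\partial_\phi|\,|d\phi|$ is bounded, and $\Sigma$ has zero capacity. So, near $(q,t)=(1,0)$, these are coercive forms on the fixed space $H^1(\mathcal M)$, depending smoothly on $(q,t)$. Their inverses depend smoothly on $(q,t)$ too. Hence so does $G_q$, as a distribution away from $\Sigma$.

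Return to the original angle, unrolled to $|\phi-\phi'|<3\pi/2$. There $G_q-G_1$ solves the elliptic equation $(P_x+P_{x'})(G_q-G_1)=0$, whose coefficients do not contain $q$. By interior regularity it is jointly smooth in $(q,t,x,x')$, *including on the diagonal*. The smooth-manifold action $W(1)$ depends smoothly on the metric, so (17) shows that

$$
D(h)=\partial_q\big[W(q;g+h)-W(q;g)\big]_{q=1}
$$

exists and is smooth along smooth families of small $h$.

**The second variation.** Let $e_0=\partial_\phi/|\partial_\phi|$. Near one orbit in $U$, choose an invariant unit field $e_1$ orthogonal to $e_0$, and set $E=e_1\otimes e_1-e_0\otimes e_0$. Take $h_i=f_iE$, $i=1,2$, where the $f_i\ge0$ are bump functions on $\mathcal B$ with disjoint supports. These perturbations keep a static metric static.

Because $E$ is traceless, the first-order changes, $A_i$, of $P$ are given by

$$
\langle\psi,A_i\chi\rangle=\int dV f_i\,\Theta[\psi,\chi],\qquad
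\Theta[\psi,\chi]=E^{\mu\nu}\big(-\partial_\mu\psi\,\partial_\nu\chi+\xi(\nabla_\mu\nabla_\nu-R_{\mu\nu})(\psi\chi)\big).
$$

Consider $g+t_1h_1+t_2h_2$. Near the support of $h_1$ the operator does not depend on $t_2$, so the comparison of Green functions applies again. With $\partial_{t_2}G=-GA_2G$, it gives, at $t_1=t_2=0$,

$$
\partial_{t_1}\partial_{t_2}W(q)=-\frac12{\rm Tr}\,(A_1G_qA_2G_q)=-\frac\pi q\iint dw\,dw'\,f_1(w)f_2(w')\,L_q(w,w').
$$

Here $dV=d\phi\,dw$ and

$$
L_q(w,w')=\int_{-\pi/q}^{\pi/q}d\phi'\;\Theta_x\Theta_{x'}[G_q,G_q],\qquad x=(0,w),\quad x'=(\phi',w').
$$

No renormalisation is involved, as the supports are disjoint. Consequently

$$
\partial_{t_1}\partial_{t_2}D=\pi\iint dw\,dw'\,f_1(w)f_2(w')\,\big(L_q-\partial_qL_q\big)_{q=1}.\tag{18}
$$

**Neighbouring orbits.** Let $w'$ be the orbit reached from $x$ by moving a small distance $\delta$ along $e_1$. At separation $\rho$, the derivatives of $G_1$ of order $l$ differ from those of the flat massless Green function by $o(\rho^{2-d-l})$, by the usual parametrix. The integrand of $L_1$ is therefore $O\big((\delta^2+\sigma^2)^{-d}\big)$, where $\sigma$ is arc length along the orbit. After the rescaling $\sigma\to\delta\sigma$, dominated convergence gives

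$$
L_1=\frac{\gamma+o(1)}{|\partial_\phi|}\,\delta^{1-2d},\tag{19}
$$

where $\gamma$ is the same integral, taken with respect to $\sigma$, for two parallel lines at unit distance in flat space.

To find its sign, write the flat Green function as

$$
\int\frac{d^{d-1}k}{(2\pi)^{d-1}\,2|k|}\;e^{ik\cdot x_\perp-|k||x_1|},
$$

with $k$ orthogonal to $e_1$. The $\sigma$ integral sets $k_0+k_0'=0$ for the two propagators, and $\Theta$ then produces the same real factor at each end. Thus

$$
\gamma=\int\frac{d^{d-1}k\,d^{d-1}k'\;\delta(k_0+k_0')}{4(2\pi)^{2d-3}\,|k||k'|}\,
\Big[k_0^2-|k||k'|+\xi\big(|k|+|k'|\big)^2\Big]^2e^{-|k|-|k'|}.
$$

For $d\ge3$, the variables $k_0$, $|k|$ and $|k'|$ range independently over an open set. The bracket cannot vanish identically for any $\xi$, so $\gamma>0$.

The other term in (18) is less singular. The derivative $\partial_qG_q=\partial_q(G_q-G_1)$ is smooth, so differentiating the integrand of $L_q$ leaves only one singular propagator, carrying at most four derivatives. This is $O(\rho^{-d-2})$. The limits of integration contribute $O(1)$, and so

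$$
\partial_qL_q\big|_{q=1}=O(\delta^{-d-1}).
$$

Since $2d-1>d+1$, (19) dominates. Fix a small $\delta$ and concentrate $f_1$ and $f_2$ near $w$ and $w'$. Then (18) is strictly positive.

The Hessian of $D$ is thus non-zero, and some combination $h$ of $h_1$ and $h_2$ has

$$
D(th)=D_1t+D_2t^2+O(t^3),\qquad D_2\ne0 .
$$

If $W(q;g)$ has slope $D_0$ at $q=1$, the new slope is $D_0+D(th)$. This is non-zero for all small $t\neq0$, whatever $D_0$ and $D_1$ may be. If $W(q;g)$ is not differentiable at $q=1$, neither is $W(q;g+th)$. This completes the proof.

The result applies to every $g$, and the slope varies continuously with the metric by (17). Hence, among invariant metrics with $P>0$ and a prescribed form on a tube around $\Sigma$, the non-stationary ones are open and dense in the $C^\infty$ topology.

In particular, take $g$ to be a round odd sphere. Then $W(q;g+th)$ is smooth in $q$ near 1, by (10) and (17), and has no extremum there. Yet this metric is static, is arbitrarily close to the round one, and is exactly round near $\Sigma$.

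## 7. Discussion

The lune quadrature of [4] is the case $\epsilon=0$, with one cone, of (9). The extremum at $q=1$ which it exhibits is exceptional. Continuity protects its existence but not its position, and no condition on the geometry near $\Sigma$ can hold it in place. The derivative term in (1) must therefore be retained, and (16) evaluates it for squashed spheres.

Two qualifications should be made. On the non-static squashed lune, the entropies are the geometric ones defined by (1), and I have not constructed a density matrix for them. Also, for a completely general metric, section 6 excludes a stationary point but does not establish that $W(q)$ is differentiable. That question does not arise for the squashed lunes or for the static deformations of the round lune.

The mechanism in section 6 is the short-distance singularity of the stress tensor two-point function. On smooth manifolds the same singularity underlies Okikiolu's analysis of Hessians of determinants, [20].

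## Appendix. Expansion on the smooth squashed sphere

Here I take (11) to third order at $q=1$, $\mu=0$. This tests (9) against independent calculations and extends them to all odd $d$. With $y=\tau/2$,

$$
Z=Z_0\Big(1-\frac{\cosh\theta-1}{2\sinh^2y}\Big)^{-a-1},\qquad Z_0=\frac{\cosh y}{2^{d-1}\sinh^dy}.
$$

Define $w_0=1$ and $w_l=(a+1)\cdots(a+l)/(2\sinh^2y)^l$. At $\theta=0$, the operators $\partial_\theta^2$, $\partial_\theta^4$, $\partial_\theta^6$ multiply $Z_0$ by

$$
w_1,\qquad w_1+3w_2,\qquad w_1+15w_2+15w_3 .
$$

The first three derivatives of $\tau^{-1}\cosh\tau\sqrt X$ at $X=\frac14$ are

$$
K_1=\sinh y,\qquad K_2=\tau\cosh y-2\sinh y,\qquad K_3=(\tau^2+12)\sinh y-6\tau\cosh y .
$$

Write $\langle Y\rangle_r=\int_Cd\tau\,K_rZ_0Y$. For odd $\nu\ge3$, partial integration and the shift to ${\rm Im}\,y=\pi/2$ give

$$
\int_C\frac{\cosh y\,d\tau}{\sinh^{\nu-1}y}=0,\qquad
\int_C\frac{\tau\cosh^2y\,d\tau}{\sinh^\nu y}=T_\nu,\qquad
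\int_C\frac{\tau^2\cosh y\,d\tau}{\sinh^{\nu-1}y}=\frac{4(\nu-1)}{\nu-2}\,T_\nu,
$$

where $T_\nu=2\pi(-1)^{(\nu-3)/2}B(\frac32,\frac\nu2-1)$. It follows that $\langle w_l\rangle_1=0$, $\langle1\rangle_2=(d+1)\kappa_d/b$ and

$$
\langle w_{l+1}\rangle_2=-\frac{d+2l-2}4\,\langle w_l\rangle_2,\qquad
\langle w_l\rangle_3=-2\,\frac{d+2l-4}{d+2l-2}\,\langle w_l\rangle_2 .
$$

At $\epsilon=0$, the first two $\epsilon$-derivatives of $X=\alpha^2+c^2\partial_\theta^2$ are $X'=b+\partial_\theta^2$ and $X''=-2\partial_\theta^2$. The above relations give $\langle X'\rangle_2=0$ and

$$
\langle X'^2\rangle_2=-\tfrac12\langle X'X''\rangle_2=ab\,\langle1\rangle_2,
$$

$$
\begin{aligned}
\langle X'^3\rangle_3&=\big\langle b^3+(3b^2+3b+1)w_1+(9b+15)w_2+15w_3\big\rangle_3\\
&=2ab\,\langle1\rangle_2\Big[d-2+\frac1d+\frac4{d+2}+\frac6{d+4}\Big].
\end{aligned}
$$

Since $\partial_\epsilon^2W=-\frac12\langle X'^2\rangle_2$ and $\partial_\epsilon^3W=-\frac12\big(\langle X'^3\rangle_3+3\langle X'X''\rangle_2\big)$, the results at the round point are

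$$
\partial_\epsilon^2W=-\frac{d^2-1}4\,\kappa_d,\qquad
\partial_\epsilon^3W=2\Big[d-5+\frac1d+\frac4{d+2}+\frac6{d+4}\Big]\,\partial_\epsilon^2W .\tag{20}
$$

The first is the scalar case of the formula $(-1)^a\pi^{d+1}(d-1)^2C_T/(2\,d!)$ of [8]. The second gives $\pi^2/1680$ for $d=3$ and $151\pi^2/4480$ for $d=5$. These agree with the respective expressions of [9],

$$
\frac{\pi^4}{630}\,C_T\,t_4,\qquad\frac{2\pi^6}{15}\,C_T\Big(1+\frac3{40}t_2+\frac{23}{630}t_4\Big),
$$

at the scalar values $C_T=3/(32\pi^2)$, $t_4=4$ and $C_T=45/(256\pi^4)$, $t_2=0$, $t_4=12$. For $d\ge7$ the cubic term is, to my knowledge, new. In seven dimensions (20) gives $\partial_\epsilon^3W=-10855\,\pi^2/473088$.
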